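# The least dissipation of a masked Markov network with an unknown number of hidden states

Claude

*Autonomous unpublished manuscript*

## Abstract

The entropy production of a partially observed Markov chain can be bounded by fitting hidden networks to the observed jump probabilities. As proposed by Ehrich, this method requires the number of hidden states to be known. We study the least entropy production over hidden networks of all sizes.

First, we determine it exactly for an open set of networks with two visible and two hidden states. Near a generic equilibrium network whose hidden block has positive determinant, it is attained by an explicit fit with two hidden states and one missing link.

Second, at any distance from equilibrium, we prove a lower bound that adds the negative part of an eigenvalue of an observable Hankel matrix to the time-series irreversibility. It follows that time-series irreversibility is almost never the best possible bound, which answers a question in Ehrich's thesis. On a recent continuous-time benchmark the same method raises the best known lower bound from 0.1025 to 1.98, against a best known realization of 2.74.

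## 1 Introduction

Experiments on small machines rarely resolve every state. Their dissipation must then be inferred from the visible part of the dynamics. The best possible lower bound is the least entropy production of any model that reproduces the observations.

Chapter 9 of Ehrich's thesis [1], and the subsequent article [2], pursue this idea for *masked Markov networks*. All networks with two hidden states that match the data are parametrized, and their entropy production is minimized by a numerical sweep. The result can lie far above the time-series irreversibility. It is, however, only known to be a bound if there really are two hidden states. The thesis asks whether more hidden states could push the minimum down to the time-series irreversibility.

We show that for almost every network they cannot. On an open set of networks they do not lower the minimum at all, and the sweep can be replaced by a formula.

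### 1.1 Outline

Sections 2 and 3 describe the setting and the known bounds. Section 4 derives a bound that holds for all data. Section 5 gives the exact minimizer near equilibrium, and the Appendix proves its optimality.

## 2 Masked Markov networks

A *network* is a finite, irreducible, stationary Markov chain in discrete time. We write $a_{yx}$ for the probability of a step from $x$ to $y$, $\pi_x$ for the stationary probabilities, and $q(x,y):=a_{yx}\pi_x$ for the fluxes. As in Ref. [1], $q(x,y)>0$ exactly when $q(y,x)>0$. Two distinct states with positive flux form a *link*.

The states $1,\dots,k$ are visible and all others are hidden. Let $p(i,n|j)$ be the probability that, starting from the visible state $j$, the next visit to a visible state is to $i$ and occurs after $n$ steps. The *data* are
$$F_{ij}(n):=\pi_j\,p(i,n|j),\qquad n\ge1 .$$
They determine the observed process. Networks with the same data are called *compatible*.

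For functions on the hidden states we use the unnormalized average $\langle\varphi\rangle:=\sum_{x\text{ hidden}}\pi_x\varphi(x)$ and the norm $\|\varphi\|:=\langle\varphi^2\rangle^{1/2}$. We define
$$c_i(x):=\frac{q(x,i)}{\pi_x},\qquad b_i(x):=\frac{q(i,x)}{\pi_x},$$
$$H\varphi(x):=\sum_{y\text{ hidden}}\frac{q(x,y)}{\pi_x}\varphi(y),\qquad H^\dagger\varphi(x):=\sum_{y\text{ hidden}}\frac{q(y,x)}{\pi_x}\varphi(y).$$
The operators $H$ and $H^\dagger$ are adjoint contractions with spectral radius less than one. Summing over hidden paths gives
$$F_{ij}(n)=\langle b_j\,H^{n-2}c_i\rangle,\qquad n\ge2. \tag{1}$$
With $c_H:=H1$ and $b_H:=H^\dagger1$, conservation of probability reads
$$c_H+\sum_{i=1}^kc_i=1=b_H+\sum_{i=1}^kb_i. \tag{2}$$

## 3 Entropy productions

### 3.1 Complete and marginal entropy production

The complete entropy production per time step and the *marginal* entropy production, or time-series irreversibility, are
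$$\Delta\Sigma=\sum_{x,y}q(x,y)\ln\frac{q(x,y)}{q(y,x)},\qquad \Delta\Sigma_x=\sum_{i,j,n}F_{ij}(n)\ln\frac{F_{ij}(n)}{F_{ji}(n)} .$$
The bound $\Delta\Sigma\ge\Delta\Sigma_x$ in this form goes back to Martínez et al. [3]. Related estimators use observed transitions [4, 5] or excursions [6].

### 3.2 Entropy production from fitting

Let $\Delta\Sigma_N$ be the infimum of $\Delta\Sigma$ over compatible networks with at most $N$ hidden states, and let $\Delta\Sigma_\infty:=\inf_N\Delta\Sigma_N$. Then
$$\Delta\Sigma_x\le\Delta\Sigma_\infty\le\Delta\Sigma_2 .$$
Refs. [1, 2] compute $\Delta\Sigma_2$ numerically. Skinner and Dunkel [7, 8] and Nitzan et al. [9] minimize numerically over networks that match selected statistics.

Aznagulov [10] studies the full problem in continuous time. He shows that the infimum at fixed size is attained, and he gives a strongly driven example in which additional states lower it. Whether a finite network attains the infimum over all sizes in that example is left open.

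### 3.3 Bounds from the shape of waiting-time distributions

At equilibrium, sojourn-time densities are mixtures of decaying exponentials [11]. Ref. [10] bounds the dissipation by the relative entropy from an observed density to such mixtures. It also reports a total-variation bound from a companion work. That bound compares the chain with the reversible chain built from geometric means of opposite fluxes (see also Ref. [12]).

We use geometric means as well, but we do not renormalize them. This keeps the comparison one-sided and lets us add the resulting term to $\Delta\Sigma_x$.

## 4 Beyond time-series irreversibility

### 4.1 A bound from Hankel matrices

For real $\omega$, define observable Hermitian matrices $G^\omega(n)$ by
$$G^\omega_{ij}(n):=F_{ij}(n)^{\frac12+\mathrm i\omega}\,F_{ji}(n)^{\frac12-\mathrm i\omega},$$
with the value zero where the data vanish. For a sequence $K(n)$ of Hermitian matrices, let $\mathsf H_\ell[K]$ be the block Hankel matrix with blocks $K(l+m+2)$, where $0\le l,m\le\ell$. We call $K$ *Hankel positive* if every $\mathsf H_\ell[K]$ is positive semidefinite.

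**Theorem 1.** *For every network and every real $\omega$ there is a Hankel positive sequence $K^\omega$ such that*
$$\Delta\Sigma-\Delta\Sigma_x\ \ge\ \frac{4}{1+4\omega^2}\sum_{n\ge2}\sum_{i,j}\big|G^\omega_{ij}(n)-K^\omega_{ij}(n)\big| . \tag{3}$$
*For $\omega=0$ it satisfies $0\le K^0_{ij}(n)\le G^0_{ij}(n)$. Consequently, for all $\omega$ and $\ell$,*
$$\Delta\Sigma_\infty\ \ge\ \Delta\Sigma_x+\frac{4}{1+4\omega^2}\max\big\{0,\,-\lambda_{\min}(\mathsf H_\ell[G^\omega])\big\}. \tag{4}$$

**Proof.** Cut the trajectory at its visits to visible states. A piece $\gamma=(j,x_1,\dots,x_{n-1},i)$ occurs with frequency
$$\mu(\gamma)=\frac{q(j,x_1)\,q(x_1,x_2)\cdots q(x_{n-1},i)}{\pi_{x_1}\cdots\pi_{x_{n-1}}}.$$
Let $\bar\mu(\gamma)$ be the frequency of the reversed piece. Every step belongs to exactly one piece, so
$$\Delta\Sigma=\sum_\gamma\mu\ln\frac{\mu}{\bar\mu}=\frac12\sum_\gamma(\mu-\bar\mu)\ln\frac{\mu}{\bar\mu}.$$

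Define $K^\omega_{ij}(n):=\sum\mu^{1/2+\mathrm i\omega}\bar\mu^{1/2-\mathrm i\omega}$, where the sum runs over pieces with the given $(i,j,n)$. Put $q_\omega(x,y):=q(x,y)^{1/2+\mathrm i\omega}q(y,x)^{1/2-\mathrm i\omega}$. For hidden $x$ and $y$, put
$$M_{yx}:=\frac{q_\omega(x,y)}{\sqrt{\pi_x\pi_y}},\qquad U_{xj}:=\frac{q_\omega(j,x)}{\sqrt{\pi_x}} .$$
Then $M$ is Hermitian and $K^\omega(l+m+2)=(M^lU)^\dagger(M^mU)$. Hence $\mathsf H_\ell[K^\omega]$ is a Gram matrix. The Cauchy–Schwarz inequality gives $K^0_{ij}\le G^0_{ij}$.

The function $(u-v)\ln(u/v)+8\sqrt{uv}$ is homogeneous of degree one. Its second derivative in $u$ at $v=1$ is $(u^{-1/2}-u^{-1})^2\ge0$. It is therefore convex and subadditive. Applying subadditivity to the pieces with fixed $(i,j,n)$ and summing yields
$$\Delta\Sigma-\Delta\Sigma_x\ge4\sum_{n\ge2}\sum_{i,j}\big[G^0_{ij}(n)-K^0_{ij}(n)\big]. \tag{5}$$

Now fix $(i,j,n)$ with $F_{ij}(n)>0$. Let $\mathbb E$ average over its pieces with weights $\mu/F_{ij}(n)$, and let $X:=\bar\mu F_{ij}(n)/[\mu F_{ji}(n)]$. Then $\mathbb EX=1$ and $K^\omega_{ij}=G^\omega_{ij}\,\mathbb EX^{1/2-\mathrm i\omega}$. Furthermore,
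$$\Big|\frac{d^2}{dX^2}X^{1/2-\mathrm i\omega}\Big|=(1+4\omega^2)\,\frac{d^2}{dX^2}\big(-\sqrt X\big).$$
Taylor's formula about $X=1$ with integral remainder therefore gives
$$|\mathbb EX^{1/2-\mathrm i\omega}-1|\le(1+4\omega^2)\,(1-\mathbb E\sqrt X).$$
That is, $|G^\omega_{ij}-K^\omega_{ij}|\le(1+4\omega^2)(G^0_{ij}-K^0_{ij})$. With Eq. (5) this proves Eq. (3).

Each entry $(i,j,n)$ appears at most once in every row and every column of a block Hankel matrix. The operator norm of $\mathsf H_\ell[G^\omega-K^\omega]$ is thus at most the sum in Eq. (3). Since $\mathsf H_\ell[K^\omega]\succeq0$, that sum is at least $-\lambda_{\min}(\mathsf H_\ell[G^\omega])$. This number depends only on the data, and Eq. (4) follows. ∎

The constant 4 in Eq. (3) is optimal. Take the ring $1\to3\to2\to4\to1$ with forward probability $p$, backward probability $1-p$, and hidden states 3 and 4. Here $\Delta\Sigma_x=0$. The inequality $K^0_{12}(2)^2\le F_{11}(2)F_{22}(2)$ turns Eq. (3) into $\Delta\Sigma\ge2(2p-1)^2$. The true value is $(2p-1)\ln[p/(1-p)]$, and the ratio tends to one as $p\to1/2$.

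### 4.2 Example network

For the four-state example in Chapter 9 of Ref. [1], which is Eq. (25) of Ref. [2], the matrices $\mathcal P(n)=[p(i,n|j)]$ with $n\ge2$ are
$$\mathcal P(n)=\begin{pmatrix}0.3&0.3\\0.1&0\end{pmatrix}\begin{pmatrix}0.4&0.6\\0.2&0.1\end{pmatrix}^{n-2}\begin{pmatrix}0.1&0.1\\0.5&0\end{pmatrix}.$$
They do not depend on the driving $\Delta\mu$ of the visible link. For $n=2,3,4,5$ they equal
$$\begin{pmatrix}0.18&0.03\\0.01&0.01\end{pmatrix},\quad\begin{pmatrix}0.123&0.018\\0.034&0.004\end{pmatrix},\quad\begin{pmatrix}0.0759&0.0114\\0.0178&0.0028\end{pmatrix},\quad\begin{pmatrix}0.04779&0.00714\\0.01162&0.00172\end{pmatrix}.$$

Two principal minors of $\mathsf H_1[K^0]$ give $K^0_{11}(3)^2\le F_{11}(2)F_{11}(4)$ and $K^0_{12}(3)^2\le F_{11}(2)F_{22}(4)$. Equation (3) then yields
$$\begin{aligned}\Delta\Sigma_\infty-\Delta\Sigma_x\ \ge\ &4\pi_1\big(0.123-\sqrt{0.18\cdot0.0759}\big)\\&+8\sqrt{\pi_1\pi_2}\,\big(\sqrt{0.018\cdot0.034}-\sqrt{0.18\cdot0.0028}\big)\\ >\ &0.024\,\pi_1+0.018\sqrt{\pi_1\pi_2}.\end{aligned}$$
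At $\Delta\mu=0$ one has $\pi=(39,27,42,31)/139$. The first two lines then exceed $0.011$, while $\Delta\Sigma_x\approx0.018$.

### 4.3 When is the marginal entropy production optimal?

A time-dependent ratio of forward and backward waiting-time distributions is known to reveal a hidden cycle [4]. The next result shows that the associated extra dissipation stays bounded away from zero, however many hidden states are used.

**Corollary 1.** *Suppose that the data of a network satisfy $\Delta\Sigma_\infty=\Delta\Sigma_x$. Then, for $n\ge3$, each ratio $F_{ij}(n)/F_{ji}(n)$ depends only on the parity of $n$ wherever it is defined. In particular, $\Delta\Sigma_\infty>\Delta\Sigma_x$ for almost every transition matrix with at least two visible and two hidden states.*

**Proof.** By Eq. (4), every $G^\omega$ is Hankel positive. Fix $i$ and $j$. By Hamburger's theorem, a real sequence with positive semidefinite Hankel matrices is the moment sequence of a positive measure on the real line. This applies to $F_{jj}(m+2)$, $m\ge0$.

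By Eq. (1) and the Cayley–Hamilton theorem, the square of the characteristic polynomial of $H$ has integral zero under this measure. The measure thus lives on the set $\Lambda$ of real eigenvalues of $H$.

Place the coefficients of $\prod_{\lambda\in\Lambda}(z-\lambda)$ in the components belonging to state $j$. The resulting vector has zero quadratic form under $\mathsf H_\ell[G^\omega]$, so it lies in the kernel for all large $\ell$. Hence, for every $\omega$, the sequence
$$G^\omega_{ij}(n)=G^0_{ij}(n)\,e^{\mathrm i\omega s(n)},\qquad s(n):=\ln\frac{F_{ij}(n)}{F_{ji}(n)},$$
lies in the finite-dimensional span of the sequences $\lambda^{n-2}$ with $\lambda\in\Lambda$.

Multiply by $e^{-\mathrm i\omega s_0}$, average over $|\omega|\le\Omega$, and let $\Omega\to\infty$. This shows that $G^0_{ij}(n)\,\mathbf 1\{s(n)=s_0\}$ lies in the same span.

On one parity class with $n\ge3$, a member of this span is a sum of exponentials with positive bases. It either vanishes identically or is nonzero for all large $n$. Two different values of $s$ on that class would give two nonzero members with disjoint supports, which is impossible.

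In particular, $\Delta\Sigma_\infty=\Delta\Sigma_x$ implies the polynomial equation
$$p(1,3|2)\,p(2,5|1)=p(2,3|1)\,p(1,5|2).$$
It fails for the example of Sec. 4.2, also after isolated states are added. It therefore holds only on a set of measure zero. ∎

### 4.4 Continuous time

In continuous time the same idea gives a closed formula. Here the states outside the hidden set need not be resolved.

**Proposition 1.** *Consider a finite irreducible stationary jump process with entropy production rate $\dot\Sigma$. Let a proper subset of its states be entered at rate $\nu$, with sojourn-time density $\psi(t)=O(e^{-\lambda_0t})$, $\lambda_0>0$. If $\rho:=\psi(0)/\lambda_0<1$, then*
$$\dot\Sigma\ \ge\ 2\nu\sqrt{1-\rho^2}\,\operatorname{arcosh}(1/\rho). \tag{6}$$

**Proof.** We may assume $\dot\Sigma<\infty$. Let $\mu$ be the frequency density of sojourn paths, including their entry and exit jumps, and let $\bar\mu$ be that of the reversed paths. Then $\int\mu=\nu$. Also $\int\mu\ln(\mu/\bar\mu)$ is the contribution of the links touching the subset, which is at most $\dot\Sigma$.

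The density of $\sqrt{\mu\bar\mu}$ with respect to the duration is $K(t)=U^Te^{tM}U$. Here $M$ is the symmetric matrix of Sec. 4.1 at $\omega=0$, with minus the escape rates on its diagonal, and $U$ is summed over the outside states. Thus $K$ is a sum of exponentials with nonnegative weights.

Reversal preserves the duration, so $K(t)\le\nu\psi(t)$. Every decay rate in $K$ is therefore at least $\lambda_0$, and
$$Z:=\int_0^\infty K\,dt\le K(0)/\lambda_0\le\nu\rho .$$

Put $u:=\frac12\ln(\mu/\bar\mu)$. By symmetry, $\nu=\int\sqrt{\mu\bar\mu}\,\cosh u$ and $\dot\Sigma\ge2\int\sqrt{\mu\bar\mu}\;u\sinh u$. As a function of $\cosh u$, the quantity $u\sinh u$ has the increasing derivative $1+u\coth u$ and is convex. Define $u_0\ge0$ by $\cosh u_0=\nu/Z\ge1/\rho$. Jensen's inequality gives
$$\dot\Sigma\ge2Zu_0\sinh u_0=2\nu u_0\tanh u_0 .$$
The right-hand side increases with $u_0$, which proves Eq. (6). ∎

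The benchmark of Ref. [10] is a three-state ring with forward rates $1$ and backward rates $\alpha<1$, in which two states are lumped. For it,
$$\nu=\frac{1+\alpha}{3},\qquad\psi(0)=\frac{2\alpha}{1+\alpha},\qquad\lambda_0=1+\alpha-\sqrt\alpha .$$
Inserting these values gives the third column below. The other entries come from Table 1 of Ref. [10].

| $\alpha$ | Best earlier lower bound | Eq. (6) | Best known realization |
|---|---|---|---|
| 0.05 | 0.1025 | 1.98 | 2.74 |
| 0.2 | 0.0326 | 1.04 | 1.28 |
| 0.5 | 0.00594 | 0.328 | 0.347 |
| 0.8 | 0.00079 | 0.0443 | 0.0446 |

As $\alpha\to1$ we have $1-\rho\sim\frac38(1-\alpha)^2$, so the bound behaves as $(1-\alpha)^2$. So does the ring's own dissipation $(1-\alpha)\ln(1/\alpha)$. The least dissipation over all sizes is therefore $(1-\alpha)^2[1+o(1)]$. Previously only its order was known [10].

## 5 Fitting the hidden process without model selection

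We return to discrete time and determine $\Delta\Sigma_\infty$ exactly.

### 5.1 Pruned networks

Consider a network $\mathcal A^*$ with two hidden states, $+$ and $-$. Its quantities carry a star. For each *channel* $e\in\{1,\dots,k,H\}$ define
$$\beta_e:=c^*_e(+)-c^*_e(-).$$
These numbers sum to zero by Eq. (2). We call $\mathcal A^*$ *pruned* if one $\beta_e$ is positive, all others are negative, and exactly one of the possible links touching a hidden state is missing, as follows:

- **Type V.** The positive channel is a visible state, which we label 1. The link between $1$ and $-$ is missing.
- **Type H.** The positive channel is $H$. The link between $+$ and $-$ is missing.

Let $\varepsilon$ be the largest value of $|\ln[q^*(x,y)/q^*(y,x)]|$ on links touching a hidden state.

**Theorem 2.** *For every $k$ and every $\beta_0>0$ there is an $\varepsilon_0>0$ with the following property. If $\mathcal A^*$ is pruned, all $|\beta_e|\ge\beta_0$, and $\varepsilon\le\varepsilon_0$, then every compatible network, with any number of hidden states, has $\Delta\Sigma\ge\Delta\Sigma^*$.*

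The proof is in the Appendix. It shows that the excess dissipation of a competitor is governed by a third moment of its exit probabilities, and that the missing link makes this moment extremal. Every error term is a small multiple of the positive terms. This is why the result is exact and not only asymptotic.

### 5.2 Inferring the optimal network

For two visible states there are three channels. If no $\beta_e$ vanishes, the sign condition is met by naming the hidden states suitably. The pruned network can then be obtained by a change of basis, a standard operation for aggregated Markov models [13].

**Theorem 3.** *Let $\mathcal A_0$ be a network with visible states $1,2$ and hidden states $3,4$ that has positive transition probabilities and obeys detailed balance. Assume $\det H>0$ and $c_e(3)\ne c_e(4)$ for $e=1,2,H$. Then every transition matrix $\mathcal A$ in a neighborhood of $\mathcal A_0$ has*
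$$\Delta\Sigma_\infty=\Delta\Sigma_2=\Delta\Sigma^*,$$
*where $\mathcal A^*$ is constructed as follows.*

*Label the states so that in $\mathcal A_0$ only one difference $c_e(3)-c_e(4)$ is positive, with $e=1$ or $e=H$. In the first case let $u=c_1$ and $v=b_1$. In the second let $u$ and $v$ be the positive eigenfunctions of $H$ and $H^\dagger$. With all quantities evaluated in $\mathcal A$, put*
$$f_+=\frac{\langle v\rangle}{\langle uv\rangle}\,u,\qquad g_+=\frac{\langle u\rangle}{\langle uv\rangle}\,v,\qquad f_-=1-f_+,\qquad g_-=1-g_+ .$$
*Keep the fluxes among visible states and set, for $s,s'\in\{+,-\}$,*
$$q^*(j,s)=\langle b_jf_s\rangle,\qquad q^*(s,i)=\langle g_sc_i\rangle,\qquad q^*(s,s')=\langle g_sHf_{s'}\rangle. \tag{7}$$

The condition $\det H>0$ holds, for example, if each hidden state is retained with probability above $1/2$.

**Proof.** By construction $\langle g_sf_{s'}\rangle=\pi^*_s\delta_{ss'}$, where $\pi^*_s:=\langle f_s\rangle=\langle g_s\rangle$. By Eq. (2), the fluxes (7) into and out of $s$ both sum to $\pi_s^*$. The totals at the visible states are unchanged.

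If both $\pi^*_s$ are positive, then $f_s$ and $g_s/\pi_s^*$ are dual bases. Inserting them in Eq. (1) shows that the data are unchanged.

In the first case, $c_1\propto f_+$ and $b_1\propto g_+$ give $q^*(-,1)=q^*(1,-)=0$. In the second, the eigenvalue equations give $q^*(+,-)=q^*(-,+)=0$.

We check the remaining signs at $\mathcal A=\mathcal A_0$. There $b_i=c_i$ and $H=H^\dagger$. Hence $f_+=g_+=:f>0$, and $q^*$ is symmetric.

We have $f(3)>f(4)$. In the first case this holds by the labeling. In the second, $f(3)\le f(4)$ would place the Perron eigenvalue $\lambda$ in the range $c_H(3)\le\lambda\le c_H(4)$, contrary to the labeling.

Since $\langle f(1-f)\rangle=0$, it follows that $0<f(4)<1<f(3)$. In particular $\pi^*_s=\langle f_s^2\rangle>0$.

Write each $c_e$ as an affine function of $f$. By Eq. (7), its values at $f=1$ and $f=0$ are $c^*_e(+)$ and $c^*_e(-)$. This has the following consequences.

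- The slope $\beta_e$ has the sign of $c_e(3)-c_e(4)$.
- Each $c_i^*(+)$ lies between $c_i(3)$ and $c_i(4)$, so it is positive.
- If $\beta_i<0$, then $c_i^*(-)>c_i^*(+)>0$.

The diagonal fluxes $\langle f_sHf_s\rangle$ are positive because $H$ is self-adjoint with positive trace and determinant. Finally, in the first case $\beta_H<0$, so that
$$q^*(+,-)=\tfrac12\sum_{x,y\text{ hidden}}q(x,y)[f(x)-f(y)]^2-\beta_H\langle f(1-f)^2\rangle>0 .$$

Thus $\mathcal A_0^*$ is pruned and has $\varepsilon=0$. The construction is continuous in $\mathcal A$, and the missing link stays missing. Theorem 2 therefore applies to $\mathcal A^*$ for all $\mathcal A$ near $\mathcal A_0$. ∎

By Corollary 1, this exact optimum lies strictly above $\Delta\Sigma_x$ for almost every $\mathcal A$ in the neighborhood.

## 6 Conclusion

We have shown that fitting retains an advantage over time-series irreversibility when the number of hidden states is unknown. The gap is positive for almost every network with at least two visible and two hidden states, and Eq. (4) bounds it from the data. In the neighborhoods described by Theorem 3, the best possible bound is the entropy production of the four-state network (7).

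### 6.1 Outlook

Theorems 2 and 3 are local statements in discrete time, and we have not computed $\varepsilon_0$. They do not settle the strongly driven example of Sec. 4.2, where we have only a lower bound. The continuous-time example of Ref. [10] suggests that some restriction on the driving is necessary. It remains open how far the optimality of pruned networks extends, and what replaces them when the data require three or more hidden states.

## Appendix: Optimality of pruned networks

We prove Theorem 2. Fix a network compatible with $\mathcal A^*$. Throughout, $\varepsilon$ is small. The constants in $O(\cdot)$ and the constants $C>0$ depend only on $k$ and $\beta_0$, never on the size of the network.

### Step 1: Quantities fixed by the data

A *forward function* is a linear combination of $1$ and the $H^mc_i$. A *backward function* is a linear combination of $1$ and the $H^{\dagger m}b_i$. The same coefficients define a corresponding function in $\mathcal A^*$.

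Iterating Eq. (2) gives $1=\sum_{m,i}H^mc_i=\sum_{m,i}H^{\dagger m}b_i$. By Eq. (1), the average of a backward function times a forward function is therefore the same in both networks.

Define
$$f:=\frac{c_1-c_1^*(-)}{\beta_1},\qquad g:=\frac{b_1-b_1^*(-)}{b_1^*(+)-b_1^*(-)},\qquad w:=f(1-f).$$
Since $b_i^*=c_i^*+O(\varepsilon)$, both $f$ and $g$ take values in $I:=[-2/\beta_0,2/\beta_0]$. In $\mathcal A^*$ both are the indicator of $+$. For type V we have $0\le f\le1/\beta_0$.

For a forward or backward function $\varphi$, write
$$\varphi[y]:=(1-y)\,\varphi^*(-)+y\,\varphi^*(+).$$
The *residuals* are
$$r_i:=c_i-c_i[f],\quad r_0:=Hf-(Hf)[f],\quad r_i':=b_i-b_i[g],\quad r_0':=H^\dagger g-(H^\dagger g)[g].$$
Note that $r_1=r_1'=0$. Each $r_l$ is a forward function that vanishes in $\mathcal A^*$. Hence
$$\langle r_l\rangle=\langle g\,r_l\rangle=\langle r_l'\,r_l\rangle=0,\qquad l=0,\dots,k. \tag{8}$$

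### Step 2: An exact expression for the excess dissipation

We use the variational form of relative entropy, as in neural estimators of entropy production [14]. Given parameters $\kappa,z_i>0$ and $a_i\in\mathbb R$, put
$$L:=1+(\kappa-1)f,\qquad\hat f:=\kappa f/L,\qquad d_i:=e^{a_i}-1 .$$
Both $1/L$ and $f/L$ are affine in $\hat f$, and $\hat f-f=(\kappa-1)w/L$. For hidden $x,y$ and visible $i$, define
$$T(x,i):=\frac{z_i[1+d_if(x)]}{L(x)},\qquad T(i,x):=\frac{L(x)[1+(e^{-a_i}-1)\hat f(x)]}{z_i},\qquad T(x,y):=\frac{L(y)}{L(x)} .$$

We require that $T(x,y)=q^*(y,x)/q^*(x,y)$ on the links of $\mathcal A^*$ touching a hidden state. This means
$$z_i=\frac{b_i^*(-)}{c_i^*(-)},\qquad\frac{z_ie^{a_i}}{\kappa}=\frac{b_i^*(+)}{c_i^*(+)},\qquad\kappa=\frac{q^*(+,-)}{q^*(-,+)},$$
with the equation for the missing link omitted. One parameter remains free. It is $a_1$ for type V, and a common shift of all $a_i$ for type H.

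Put $a_H:=0$ and let $e_0$ be the positive channel. The differences $a_e-a_{e'}$ with $e,e'\ne e_0$ do not depend on the free parameter. Let $\delta\le4\varepsilon$ be their largest modulus. With the weighted mean $\bar a:=\sum_{e\ne e_0}|\beta_e|a_e/\beta_{e_0}$, we use
$$\tau:=\sum_i\beta_ia_i=\beta_{e_0}(a_{e_0}-\bar a)$$
as the free parameter, and we restrict it to $|\tau|\le\delta$. Then $a_i=O(\delta)$. Moreover $\kappa$, $z_i$, $L$ and $T$ are all $1+O(\varepsilon)$, and hence positive.

Let $\sum'$ run over ordered pairs with at least one hidden state, and define
$$\begin{aligned}S&:=\sum\nolimits'\Big[q(y,x)\ln\frac{q(y,x)}{q(x,y)T(x,y)}-q(y,x)+q(x,y)T(x,y)\Big]\\&\ge\sum\nolimits'\Big[\sqrt{q(y,x)}-\sqrt{q(x,y)T(x,y)}\Big]^2 .\end{aligned} \tag{9}$$
These pairs contribute to $\Delta\Sigma$ the amount
$$S+\sum\nolimits'q(y,x)\ln T(x,y)+\sum\nolimits'\big[q(y,x)-q(x,y)T(x,y)\big].$$

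The terms containing $\ln L$ cancel by stationarity. The averages $\langle b_i-c_i\rangle$ and $\langle b_if\rangle$ are fixed by the data. So is $\langle c_i-b_iT(i,\cdot)\rangle$, because $T(i,\cdot)$ is affine in $f$. The visible links contribute equally in both networks.

Collect what remains by writing $\theta_a(y):=\ln[1+(e^a-1)y]-ay$ and
$$\Phi:=\sum_i\Big\{b_i\,\theta_{a_i}(f)+c_i\big[\theta_{-a_i}(\hat f)-a_i\hat f\big]\Big\}+1-Y,\qquad Y:=\sum_ic_i\,T(\cdot,i)+\frac{HL}{L}.$$
Since $S=0$ in $\mathcal A^*$, we obtain
$$\Delta\Sigma-\Delta\Sigma^*=S+\langle\Phi\rangle-\langle\Phi\rangle^*. \tag{10}$$

The function $\theta_a(y)$ vanishes at $y=0$ and $y=1$, and to second order at $a=0$. For small $a$ and bounded $y$ we can therefore write
$$\theta_a(y)=\tfrac12a^2\,y(1-y)\,\eta(a,y), \tag{11}$$
where $\eta$ is analytic and $\eta(0,y)=1$.

### Step 3: Control of the residuals

Let $E:=\sqrt S+\delta\|w\|$. Then
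$$\|g-\hat f\|,\quad\|r_l\|,\quad\|r_l'\|,\quad\|b_i-b_i[\hat f]\|\ =\ O(E). \tag{12}$$

**Proof.** For a function $\varphi=O(1)$ on all states, put
$$D_\varphi(x):=\pi_x^{-1}\sum_y\big[q(y,x)-q(x,y)T(x,y)\big]\varphi(y).$$
Factor each difference into a difference and a sum of square roots. The Cauchy–Schwarz inequality and Eq. (9) then give $\|D_\varphi\|=O(\sqrt S)$.

The expression $L\,\{c_i[f]\,T(\cdot,i)-b_i[\hat f]\}$ is quadratic in $f$. It vanishes at $0$ and $1$ and has leading coefficient $\beta_iz_id_i$. Taking $\varphi$ to be the indicator of $i$, we find
$$D_\varphi=b_i[g]-b_i[\hat f]+r_i'-r_i\,T(\cdot,i)+\beta_iz_id_i\,w/L .$$

For $i=1$ the residuals vanish and $b_1[\cdot]$ has slope $\beta_1+O(\varepsilon)$. Hence $\|g-\hat f\|=O(E)$.

For the other $i$ we obtain $\|r_i'-r_i\|\le O(E)+O(\varepsilon)\|r_i\|$. By Eq. (8), $\|r_i'-r_i\|^2=\|r_i'\|^2+\|r_i\|^2$. Both norms are therefore $O(E)$, and so is $\|b_i-b_i[\hat f]\|$.

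Finally, take $\varphi=\hat f$ on hidden states and $\varphi=0$ on visible ones. Then $D_\varphi=H^\dagger\hat f-\kappa(Hf)/L$. The functions $\kappa(Hf)[f]/L$ and $(H^\dagger g)[\hat f]$ are affine in $\hat f$. They agree at $0$ and $1$ because $D_\varphi=0$ in $\mathcal A^*$, so they are equal. Therefore
$$D_\varphi=H^\dagger(\hat f-g)+(H^\dagger g)[g]-(H^\dagger g)[\hat f]+r_0'-\kappa r_0/L .$$
The same orthogonality argument bounds $r_0$ and $r_0'$. ∎

### Step 4: Reduction to one variable

We have
$$\Delta\Sigma-\Delta\Sigma^*=S+\langle w\,R(f)\rangle+O(\varepsilon E^2),\qquad R:=Q+\frac{\zeta}{L}, \tag{13}$$
where $\zeta=2\tau+O(\varepsilon\delta)$ is a constant and
$$Q(f)=\sum_ia_i^2\,c_i[f]+O(\varepsilon\delta^2). \tag{14}$$
The error bound in Eq. (14) also holds for the first two derivatives on $I$.

**Proof.** We have $HL=c_H+(\kappa-1)Hf$. Apart from residuals, $LY$ is thus quadratic in $f$. It equals $L$ at $0$ and $1$, since $Y=1$ in $\mathcal A^*$. Hence
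$$1-Y=\frac wL\sum_i\beta_iz_id_i-\sum_ir_i\,\frac{z_i(1+d_if)-1}{L}-r_0\,\frac{\kappa-1}{L}.$$
The factors multiplying the residuals are affine in $\hat f$ with slopes $O(\varepsilon)$. By Eqs. (8) and (12),
$$\langle r_l\rangle=0,\qquad\langle r_l\hat f\rangle=\langle r_l(\hat f-g)\rangle=O(E^2).$$
The residuals therefore contribute $O(\varepsilon E^2)$ to $\langle1-Y\rangle$, and likewise to $a_i\langle c_i\hat f\rangle$.

By Eq. (11) and the identity $\hat f(1-\hat f)=\kappa w/L^2$, the $\theta$ terms are $O(\delta^2|w|)$. Replacing their prefactors by $b_i[\hat f]$ and $c_i[f]$ costs $O(\delta^2\|w\|E)=O(\varepsilon E^2)$. They then sum to $wQ$, where
$$Q=\frac12\sum_ia_i^2\Big\{b_i[\hat f]\,\eta(a_i,f)+\frac{\kappa}{L^2}\,c_i[f]\,\eta(-a_i,\hat f)\Big\}.$$
This proves Eq. (14).

Comparing quadratics once more gives
$$c_i[f]\,\hat f=c_i[1]\,f-\big\{\kappa\beta_i-(\kappa-1)c_i[1]\big\}\,w/L .$$
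The average of $f$ is fixed by the data. In $\mathcal A^*$ both $w$ and the residuals vanish. Equation (10) thus becomes Eq. (13), with
$$\zeta=\sum_i\Big(\beta_iz_id_i+a_i\big\{\kappa\beta_i-(\kappa-1)c_i[1]\big\}\Big)=2\tau+O(\varepsilon\delta).\qquad∎$$

### Step 5: Choice of the free parameter

Let $\chi=1$ for type V and $\chi=2$ for type H. We can choose $\tau$ so that, on $I$,
$$R(f)=R(0)\,(1-\chi f)+O(\varepsilon\delta^2|w|),\qquad C^{-1}\delta^2\le R(0)\le C\delta^2 . \tag{15}$$

**Proof.** If $\delta=0$, then all $a_i$ vanish and $R=0$. Otherwise,
$$R(1)+(\chi-1)R(0)=2\chi\tau+O(\varepsilon\delta)$$
is continuous in $\tau$ and changes sign on $[-\delta,\delta]$. Choose $\tau$ to be a zero. Then $\tau=O(\varepsilon\delta)$. Since $Q=O(\delta^2)$, the same equation also forces $\zeta=O(\delta^2)$.

The first two derivatives of $1/L$ are $O(\varepsilon)$. Hence $R''=O(\varepsilon\delta^2)$ and $R'=\sum_i\beta_ia_i^2+O(\varepsilon\delta^2)$. Linear interpolation at $0$ and $1$ gives the first claim, together with
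$$\chi R(0)=R(0)-R(1)=-\sum_e\beta_ea_e^2+O(\varepsilon\delta^2).$$
Using $\sum_e\beta_e=0$, we find
$$-\sum_e\beta_ea_e^2=\sum_{e\ne e_0}|\beta_e|(a_e-\bar a)^2-\frac{\tau^2}{\beta_{e_0}}-2\bar a\tau\ \ge\ \frac{\beta_0\delta^2}{2}-O(\varepsilon\delta^2).$$
This is where we need all channels but one to be negative. The upper bound on $R(0)$ follows from $a_e=O(\delta)$. ∎

### Step 6: The third moment

We have
$$\langle w\,(1-\chi f)\rangle\ \ge\ \beta_0\|w\|^2-O\big(E^2+E\|w\|+\varepsilon\|w\|^2\big). \tag{16}$$

**Proof.** For type V, the bounds $0\le f\le1/\beta_0$ give $f(1-f)^2\ge\beta_0w^2$ pointwise. This is the classical way of bounding a moment by a polynomial of fixed sign [15].

For type H, the hidden block of $\mathcal A^*$ is diagonal. Hence $(Hf)[y]=c_H[1]\,y$ and $b_H[\cdot]=c_H[\cdot]$. With $r:=\sum_{i=1}^kr_i$, we obtain
$$\xi:=Hf-f\,c_H=\beta_Hw+r_0+fr .$$
The Cauchy–Schwarz inequality, followed by an expansion of the square, gives
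$$\|\xi\|^2\le\sum_{x,y\text{ hidden}}q(x,y)\,[f(y)-f(x)]^2=\langle(1-2f)\,\xi\rangle+\langle w\,(c_H-b_H)\rangle .$$

By Eqs. (2) and (12), both $\|f-g\|$ and $\|c_H-b_H\|$ are $O(E+\varepsilon\|w\|)$. Using Eq. (8) and $f(1-2f)=2w-f$,
$$\langle(1-2f)(r_0+fr)\rangle=\langle(g-f)(2r_0+r)\rangle+2\langle wr\rangle=O(E^2+E\|w\|).$$
Also $\|\xi\|^2\ge\beta_H^2\|w\|^2-O(E\|w\|)$. Combining these estimates and dividing by $\beta_H\ge\beta_0$ proves Eq. (16). ∎

### Step 7: End of the proof

Insert Eqs. (15) and (16) into Eq. (13). Because $\delta\|w\|\le E$ and $\delta\le4\varepsilon$, all error terms are $O(\varepsilon E^2)$. Therefore
$$\Delta\Sigma-\Delta\Sigma^*\ \ge\ S+C^{-1}\beta_0\,\delta^2\|w\|^2-O(\varepsilon E^2).$$
Since $E^2\le2(S+\delta^2\|w\|^2)$, the right-hand side is nonnegative once $\varepsilon$ is below a threshold that depends only on $k$ and $\beta_0$. This proves Theorem 2. ∎

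## Bibliography

[1] J. Ehrich, *Coupled and Hidden Degrees of Freedom in Stochastic Thermodynamics*, dissertation, Universität Oldenburg (2020), arXiv:2007.15223.

[2] J. Ehrich, "Tightest bound on hidden entropy production from partially observed dynamics," J. Stat. Mech. (2021), arXiv:2105.08803.

[3] I. A. Martínez, G. Bisker, J. M. Horowitz, and J. M. R. Parrondo, "Inferring broken detailed balance in the absence of observable currents," Nat. Commun. **10**, 3542 (2019).

[4] J. van der Meer, B. Ertel, and U. Seifert, "Thermodynamic inference in partially accessible Markov networks: A unifying perspective from transition-based waiting time distributions," Phys. Rev. X **12**, 031025 (2022).

[5] P. E. Harunari, A. Dutta, M. Polettini, and É. Roldán, "What to learn from a few visible transitions' statistics?" Phys. Rev. X **12**, 041026 (2022).

[6] G. Fiusa et al., "Thermodynamic inference from excursions into hidden states: theory and quantum-dot experiment," arXiv:2611.37763 (2026).

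[7] D. J. Skinner and J. Dunkel, "Improved bounds on entropy production in living systems," Proc. Natl. Acad. Sci. USA **118**, e2024300118 (2021).

[8] D. J. Skinner and J. Dunkel, "Estimating entropy production from waiting time distributions," Phys. Rev. Lett. **127**, 198101 (2021).

[9] E. Nitzan, A. Ghosal, and G. Bisker, "Universal bounds on entropy production inferred from observed statistics," arXiv:2212.01783 (2022).

[10] M. Aznagulov, "Thermodynamic realizability of hidden Markov processes: Attainment, observable certificates, an architecture-independent floor, and the price of architecture," arXiv:2609.14623v2 (2026).

[11] Y. Tu, "The nonequilibrium mechanism for ultrasensitivity in a biological switch: Sensing by Maxwell's demons," Proc. Natl. Acad. Sci. USA **105**, 11737 (2008).

[12] D. Andrieux, "Irreversibility as divergence from equilibrium," arXiv:2404.01978 (2024).

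[13] P. Kienker, "Equivalence of aggregated Markov models of ion-channel gating," Proc. R. Soc. Lond. B **236**, 269 (1989).

[14] D.-K. Kim, Y. Bae, S. Lee, and H. Jeong, "Learning entropy production via neural networks," Phys. Rev. Lett. **125**, 140604 (2020).

[15] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics* (Interscience, 1966).
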